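\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\lec}{\lesssim}
\newcommand{\ee}{\mathrm{e}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}
\title{Regularity of the forced Navier--Stokes equations does not transfer from bounded domains to $\RR^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a force, supported in the unit ball and bounded together with all its spatial derivatives, for which the three-dimensional Navier--Stokes flow starting from rest blows up in $\RR^3$. With the same force the flow is regular for all time in every ball $B_R$ with the no-slip condition, in every periodic box $(-R,R)^3$, $R\geq1$, and in all large dilates of every smooth bounded domain containing the origin. Hence the converse of the transfer of regularity theorems of Robinson and O\.za\'nski is false for the forced equations. We also show that, for any two different domains containing the unit ball, some $C_0^\infty$ force produces a singularity in the first and a global smooth solution in the second.
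\end{abstract}

\section{Introduction}
We study the incompressible Navier--Stokes equations
\begin{equation}\label{NSE}
\p_tu-\Delta u+\div(u\otimes u)+\na p=f,\qquad \div u=0,\qquad u(0)=0,
\end{equation}
with one bounded, compactly supported force $f$ in several three-dimensional domains. By a \emph{container} we mean either a bounded connected open set with $C^\infty$ boundary, on which $u=0$, or a periodic box $\TT_R:=(-R,R)^3$. In a periodic box $u$ has zero mean, as in \cite{robinson}, so the mean of $f$ is balanced by a linear part of $p$. A \emph{domain} is a container or $\RR^3$. We write $T_*(f,D)\in(0,\infty]$ for the lifespan of the strong solution in the domain $D$.

Heywood \cite{heywood} obtained weak solutions in $\RR^3$ as limits of solutions in expanding balls. Robinson \cite{robinson} proved that regularity is transferred from the whole space to large containers: if a localized datum gives a strong solution in $\RR^3$ on $[0,T]$, then it does so in every sufficiently large periodic box. O\.za\'nski \cite{ozanski} proved this for balls, and for dilates $R\Omega$ of a smooth bounded domain, with an explicit lower bound on $R$; see also \cite{li_su}. The cutoff argument behind such results applies equally in the presence of a compactly supported force. Similar statements hold for the inviscid limit \cite{constantin} and for numerical schemes \cite{CCRT}, and Tao \cite{tao} compared the regularity problems in $\RR^3$ and in the periodic setting.

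To infer regularity in $\RR^3$ from the study of finite boxes one needs the opposite implication. Suppose that the flow is regular for all time in every large container. Is it regular in $\RR^3$? This is clear given bounds that are uniform in the size of the container, and the question is whether regularity alone suffices. Singularities with smooth forces are now known to exist, by the theorem of OpenAI \cite{openai}, of which Lei and Ren \cite{lei_ren} gave a simplified proof. Those solutions are compactly supported, so they blow up in all large containers as well and do not decide the question.

We show that the answer is negative. There are singularities which are removed by walls at any distance, however large.

\begin{thm}[Main result]\label{thm_main}
There exists a force $f$, supported in $B_1\times[0,1]$ and with $\na^kf\in L^\infty(\RR^3\times(0,1))$ for every $k\ge0$, such that
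\begin{enumerate}
\item[(i)] $T_*(f,\RR^3)<\infty$;
\item[(ii)] $T_*(f,B_R)=T_*(f,\TT_R)=\infty$ for every $R\geq1$;
\item[(iii)] for every smooth bounded domain $\Omega\ni0$ we have $T_*(f,R\Omega)=\infty$ for all sufficiently large $R$.
\end{enumerate}
\end{thm}

Our second result shows that, for a given force, regularity in one domain never implies regularity in another.

\begin{thm}[Any two domains]\label{thm_two}
Let $D_1,D_2$ be two different domains containing $B_1$. Then there exists $f\in C_0^\infty(B_1\times(0,1))$ such that $T_*(f,D_1)<\infty$ and $T_*(f,D_2)=\infty$.
\end{thm}

For example, with $D_1=B_R$ and $D_2=\RR^3$, a wall at any prescribed distance can create a singularity in a flow that would otherwise be smooth for all time.

Both proofs use the existence of a singular solution (Theorem~\ref{thm_oai} below), but nothing about its structure or stability. We note two limitations. First, the force in Theorem~\ref{thm_main} is smooth in space but only bounded in time, and we do not know whether it can be taken smooth in time. Second, the force is essential to our arguments, and we do not settle the corresponding questions for $f=0$ and nonzero initial data. (An unforced singularity has been announced by Alp\"oge and Buckmaster, as reported in \cite{lei_ren}. We do not use it.)

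The difficulty in Theorem~\ref{thm_main} is that, for large $R$, the solution in the container follows the singular solution almost until the blow-up time. It therefore becomes arbitrarily large, and a perturbative estimate cannot show that it survives. We obtain its regularity from an extremal property of the force. The argument is short, and we give it now, leaving the estimates to Sections~\ref{sec_kernel}--\ref{sec_comparison}. We denote by $C^s$, $s>0$, the H\"older--Zygmund spaces, we let $C^0:=L^\infty$, and we set
\[
[g]_k:=\operatorname*{ess\,sup}_{t}\|g(t)\|_{C^{k/2}(\RR^3)},\qquad k=0,1,2,\ldots.
\]

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Fix $\theta\in C^\infty(\RR;[0,1/2])$ that is positive on $(0,2)$ and vanishes elsewhere, and let $\Theta(t):=\int_0^t\theta\in[0,1]$. For a force $f$ and $w\in\RR^3$ set
\[
f_w(x,t):=f(x+\Theta(t)w,t).
\]
By Galilean invariance, driving the fluid in $\RR^3$ by $f_w$ is equivalent to driving it by $f$ in the uniform wind $\theta(t)w$.

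In Section~\ref{sec_wind} we construct a smooth, compactly supported force $f^0$ with
\begin{equation}\label{f0_props}
T_*(f^0,\RR^3)=1,\qquad\int_{\RR^3}f^0(x,t)\,\d x=-\theta'(t)e_1,
\end{equation}
and we fix constants $W\ge1$, $T>2$, $r\geq W$ and $\eta>0$. Let $\cG$ be the set of divergence-free fields $g$ supported in $\overline{B_{6r}}\times[0,T]$ with $[g]_0\leq\eta$. The constants are such that, for $g\in\cG$, $f=(f^0+g)_w$ and any domain $D$ containing the spatial support of $f$,
\begin{align}
|w|\geq W\quad&\Longrightarrow\quad T_*(f,\RR^3)=\infty,\label{strong_wind}\\
T_*(f,D)>T\quad&\Longrightarrow\quad T_*(f,D)=\infty.\label{eventual}
\end{align}
In Section~\ref{sec_kernel} we associate with every container $D\ni0$ a matrix $M_D$ with
\begin{equation}\label{positivity}
e_1\cdot M_De_1>0.
\end{equation}
The next proposition, proved in Section~\ref{sec_comparison}, says that a distant wall acts as a wind of size $R^{-3}$, up to a smaller change of the force.

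\begin{prop}\label{prop_comp}
There exist nondecreasing functions $\Phi_k\colon[0,\infty)\to[1,\infty)$, $k\geq0$, and for each container $D\ni0$ a constant $C_D$, with the following property. Let $f=(f^0+g)_w$ with $g\in\cG$ and $|w|\leq W$, let $R\geq C_D$, and suppose that $T_*(f,RD)\leq T$. Then there is a divergence-free $\tilde g$, supported in $B_{5r}\times[0,T]$, such that
\begin{equation}\label{comp_sing}
T_*\big((f+\tilde g)_{w_R},\RR^3\big)\leq T,\qquad\text{where }w_R:=R^{-3}M_De_1,
\end{equation}
and, whenever $[f]_k<\infty$,
\begin{equation}\label{comp_est}
[\tilde g]_{k+1}\leq C_DR^{-7/2}\,\Phi_k([f]_k).
\end{equation}
\end{prop}

Set $c_0:=\eta$ and $c_{k+1}:=\Phi_k([f^0]_k+c_k)$. Let $X$ be the Banach space of divergence-free fields supported in $\overline{B_{6r}}\times[0,T]$ for which
\[
\|g\|_X:=\sup_{k\geq0}\,[g]_k/c_k<\infty.
\]
Its closed unit ball $X_1$ is contained in $\cG$. For $g\in X_1$ we define the strongest wind in the direction $e_1$ that still allows a singularity,
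\[
\Lambda(g):=\sup\big\{w\cdot e_1\ :\ T_*((f^0+g)_w,\RR^3)\leq T\big\},
\]
where $\sup\emptyset=-\infty$. The map $(w,g)\mapsto(f^0+g)_w$ is continuous into $L^2((0,T);L^2)$, and the condition $T_*>T$ is open in this space. Together with \eqref{strong_wind}, this shows that $\Lambda\leq W$, that the supremum is attained when finite, and that $\Lambda$ is upper semicontinuous. Also $\Lambda(0)\geq0$, by \eqref{f0_props}. Ekeland's variational principle \cite{ekeland} gives $g^*\in X_1$ such that $\Lambda(g^*)\geq\Lambda(0)+2W\|g^*\|_X$ and
\begin{equation}\label{ekeland}
\Lambda(g)\leq\Lambda(g^*)+2W\|g-g^*\|_X\qquad\text{for all }g\in X_1.
\end{equation}
In particular $\|g^*\|_X\leq1/2$. Let $w^*$ attain $\Lambda(g^*)$ and set
\[
f:=(f^0+g^*)_{w^*}.
\]
Then $|w^*|\le W$, $T_*(f,\RR^3)\leq T$, and $[f]_k\leq[f^0]_k+c_k$ for all $k$.

Let $D\ni0$ be a container, and suppose that $T_*(f,RD)<\infty$ for some large $R$. By \eqref{eventual}, Proposition~\ref{prop_comp} applies. The field $\tilde g_{-w^*}$ is supported in $B_{6r}\times[0,T]$, and \eqref{comp_est} and the choice of the $c_k$ give $\|\tilde g_{-w^*}\|_X\leq C_D'R^{-7/2}\leq1/2$. Since
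\[
(f+\tilde g)_{w_R}=(f^0+g^*+\tilde g_{-w^*})_{w^*+w_R},
\]
we obtain from \eqref{comp_sing} and \eqref{ekeland} that
\[
w^*\cdot e_1+R^{-3}\,e_1\cdot M_De_1\leq\Lambda(g^*+\tilde g_{-w^*})\leq w^*\cdot e_1+2WC'_DR^{-7/2}.
\]
For large $R$ this contradicts \eqref{positivity}. Hence $T_*(f,RD)=\infty$ for all $R\geq R_0(D)$.

Finally we replace $f$ by $\lambda^3f(\lambda x,\lambda^2t)$, where $\lambda\geq\max\{R_0(B_1),R_0(\TT_1)\}$ is so large that the support lies in $B_1\times[0,1]$.
\end{proof}

The point of Proposition~\ref{prop_comp} is that its constants do not depend on how large the solution becomes. We never estimate the difference of two solutions near a singularity. Instead we construct a solution in $\RR^3$ that agrees there with the solution in the container, up to a Galilean transformation. The nearly singular region influences the wall only through moments of $u\otimes u$. These are bounded by the energy, and their reflection is of order $R^{-4}$. The total impulse of the force is known exactly, and its reflection is of order $R^{-3}$. We have no control of the time derivatives of the moments, which is why the norm of $X$ includes no regularity in time.

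Several of the ideas we use come from earlier work. Rusin and \v Sver\'ak \cite{rusin_sverak} selected singular solutions by an extremal property, in a different setting. The averaging of a force by a fast uniform flow appears in \cite{CMTZ,tao}. The proof of Theorem~\ref{thm_two}, in Section~\ref{sec_two}, uses strong forces acting for short times, as in control theory \cite{AS}, and the way of inserting a singular solution into a smooth flow used by Cao, Chi and Nie \cite{CCN}.

\section{Proof of the main results}

\subsection{Preliminaries}\label{sec_prelims}
We write $\|\cdot\|_p$ for spatial $L^p$ norms, $L^qL^p$ for space-time norms, $\langle x\rangle:=(1+|x|^2)^{1/2}$ and $\Gamma(x):=1/(4\pi|x|)$. We denote by $\PP_D$ the Leray projection and by $A$ the Stokes operator of a domain $D$, and $\PP:=\PP_{\RR^3}$. On $\TT_R$ the projection also removes the mean. Subscripts on ``$\lec$'' indicate dependence of the implicit constant.

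We use the standard theory of strong solutions \cite{RRS,sohr}. For a bounded, compactly supported force there is a unique maximal solution $u\in C([0,T_*);H^1)\cap L^2_{\rm loc}([0,T_*);H^2)$. It is bounded on $D\times[0,T']$ for $T'<T_*$, and it is unbounded if $T_*<\infty$. It is smooth if $f\in C_0^\infty(D\times(0,\infty))$. It satisfies
\begin{equation}\label{energy}
\|u(t)\|_2^2+2\int_s^t\|\na u\|_2^2\leq\Big(\|u(s)\|_2+\int_s^t\|f\|_2\Big)^2.
\end{equation}
The condition $T_*(f,\RR^3)>T$ is open in $f\in L^2((0,T);L^2)$, by the usual $H^1$ estimate for the difference of two solutions (cf.\ \cite{CCRT}).

The following is \cite[Theorem~1.1]{openai}; see also \cite[Corollary~1.3]{lei_ren}.

\begin{thm}[OpenAI]\label{thm_oai}
There exist $\ell\geq1$, $F\in C_0^\infty(B_\ell\times(0,\infty))$ and a smooth solution $(U,P)$ of \eqref{NSE} on $\RR^3\times[0,1)$ with force $F$, such that $U(t)$ and $P(t)$ are supported in $B_\ell$ and $\limsup_{t\to1^-}\|U(t)\|_\infty=\infty$.
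\end{thm}

Integrating the equation gives $\int F(t)\,\d x=0$ for $t\leq1$. After changing $F$ for $t>1$, we may assume that this holds for all $t$ and that $F=0$ for $t\geq2$.

We need a classical small data criterion with a constant that does not depend on the domain.

\begin{lem}\label{lem_small}
There is an absolute constant $\varepsilon_0>0$ such that $T_*(f,D)=\infty$ if, for some $s<T_*(f,D)$,
\[
\big(\|u(s)\|_2+\|f\|_{L^1((s,\infty);L^2)}\big)\big(\|\na u(s)\|_2+\|f\|_{L^2((s,\infty);L^2)}\big)\leq\varepsilon_0.
\]
\end{lem}
\begin{proof}
The inequality $\|\varphi\|_6\lec\|A^{1/2}\varphi\|_2$ holds with an absolute constant. By interpolation, so does $\|\varphi\|_3\lec\|A^{1/4}\varphi\|_2$. Testing the equation with $A^{1/2}u$ gives
\[
\frac12\frac{\d}{\d t}\|A^{1/4}u\|_2^2+\|A^{3/4}u\|_2^2\leq C\|A^{1/4}u\|_2\|A^{3/4}u\|_2^2+\|f\|_2\|\na u\|_2 .
\]
Both $\|A^{1/4}u(s)\|_2^2$ and, by \eqref{energy}, the time integral of the last term are at most $\varepsilon_0$. For small $\varepsilon_0$ a continuity argument bounds $\sup\|A^{1/4}u\|_2$ and $\int\|A^{3/4}u\|_2^2$. Hence $\int_s^{T_*}\|\na u\|_2^4<\infty$, which excludes blow-up.
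\end{proof}

We recall the $\varepsilon$-regularity criterion \cite{CKN,LS,NRS}. There is $\varepsilon_1\in(0,1)$ with the following property. If $(u,p)$ is a suitable weak solution in $Q_\rho:=B_\rho(x)\times(t-\rho^2,t)$ with a divergence-free force $g$, and
\begin{equation}\label{ckn}
\rho^{-2}\int_{Q_\rho}\big(|u|^3+|p|^{3/2}\big)+\rho^3\|g\|_{L^\infty(Q_\rho)}\leq\varepsilon_1,
\end{equation}
then $|u|\lec\rho^{-1}$ in $Q_{\rho/2}$. If $g=0$ in $Q_\rho$, then also $|\na u|\lec\rho^{-2}$ in $Q_{\rho/2}$. Any function of time may be subtracted from $p$.

The kernel $K$ of $\ee^{t\Delta}\PP$ satisfies
\begin{equation}\label{oseen}
|\na^jK(x,t)|\lec_j(|x|+\sqrt t)^{-3-j},
\end{equation}
see \cite{LR}. In particular, bounded mild solutions in $\RR^3$ are unique.

We also use a local smoothing estimate. Let $V'\Subset V$ be balls or annuli, $s\geq0$ and $T'\leq T$. If $(\p_t-\Delta)\varphi=\PP\div Z+J$ in $V\times(0,T')$ and $\varphi(0)=0$, then
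\begin{equation}\label{smoothing}
\|\varphi\|_{C^{s+3/4}(V')}\lec_{s,V,V',T}\|\varphi\|_{L^\infty(V)}+\|Z\|_{C^s(V)}+\|\langle x\rangle^{-4}Z\|_{L^1(\RR^3)}+\|J\|_{B^{s-1}_{\infty,\infty}(V)},
\end{equation}
where all norms are $L^\infty$ in time. To see this, cut off $Z$ and $J$ near $\overline{V'}$. The operator $\PP\div$ applied to the distant part of $Z$ is smooth near $\overline{V'}$ and is controlled by the weighted norm. The Duhamel integral of the localized right-hand side gains $7/4$ derivatives, and what remains of $\varphi$ is a bounded solution of the heat equation.

Finally, given $\zeta\in C_0^\infty(B_b)$ with $\zeta=1$ on $B_a$, we define the \emph{solenoidal cutoff between $B_a$ and $B_b$} by
\[
\cC\varphi:=\zeta\varphi+\na\zeta\times\mathcal A\varphi,\qquad\mathcal A\varphi(x):=\int_0^1s\,\varphi(sx)\times x\,\d s .
\]
The operator $\cC$ is bounded from $C^s(B_b)$ to $C^s(\RR^3)$ for $s\ge0$, and from $H^j(B_b)$ to $H^j(\RR^3)$ for $j\geq0$. The field $\cC\varphi$ equals $\varphi$ on $B_a$ and is supported in $B_b$. If $\div\varphi=0$ in $B_b$, then $\cC\varphi=\curl(\zeta\mathcal A\varphi)$ is divergence free.

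\subsection{The flow reflected by a container}\label{sec_kernel}
For a smooth bounded domain $D$, let $N(x,y)$ be the symmetric Neumann function, so that $-\Delta_yN=\delta_x-1/|D|$ and $\p_nN=0$. Set $S_D(x,y):=N(x,y)-\Gamma(x-y)$. For a periodic box $D$, let $G$ be the periodic Green function, $-\Delta G=\delta_0-1/|D|$, and set
\[
S_D(x,y):=(G-\Gamma)(x-y)+x\cdot y/|D|.
\]
Let $S_{\RR^3}:=0$. In each case $S_D$ is smooth on $D\times\overline D$, the field $\na_yS_D$ is harmonic in $x$, and
\begin{equation}\label{scaling}
S_{RD}(x,y)=R^{-1}S_D(x/R,y/R).
\end{equation}
The matrix $M_D(x,y):=(\p_{x_i}\p_{y_j}S_D)_{ij}$ is harmonic in each variable, and
\begin{equation}\label{projections}
\PP_Dh(x)=\PP h(x)-\int M_D(x,y)h(y)\,\d y\qquad\text{for }h\in C_0^\infty(D),\ x\in D.
\end{equation}
We write $M_D:=M_D(0,0)$. The first part of the next lemma proves \eqref{positivity}; it is a form of the positivity of added mass. The second part uses the method of singular solutions \cite{isakov}.

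\begin{lem}\label{lem_kernel}
If $D$ is a container, then $e_1\cdot M_D(x,x)e_1>0$ for all $x\in D$. If $D_1\neq D_2$ are domains containing $B_1$, then $\PP_{D_1}h(x_0)\neq\PP_{D_2}h(x_0)$ for some $h\in C_0^\infty(B_1)$ and $x_0\in B_1$.
\end{lem}
\begin{proof}
In a periodic box $\Delta(G-\Gamma)=1/|D|$ near the origin. By cubic symmetry $\na^2(G-\Gamma)(0)=I/(3|D|)$, and so
\begin{equation}\label{M_torus}
M_D(x,x)=\frac{2}{3|D|}I.
\end{equation}
In a smooth bounded domain fix $x$, and let $\psi:=\p_{x_1}S_D(x,\cdot)$ and $\gamma:=\p_{x_1}\Gamma(x-\cdot)$. Then $\psi$ is harmonic in $D$, $\gamma$ is harmonic outside $D$, and $\p_n\psi=-\p_n\gamma$ on $\p D$. Differentiating Green's representation of $\psi$ at the point $x$ gives
\begin{equation}\label{M_wall}
e_1\cdot M_D(x,x)e_1=\p_1\psi(x)=\int_{\p D}(\gamma\,\p_n\psi-\psi\,\p_n\gamma)=\int_{\RR^3\setminus D}|\na\gamma|^2+\int_D|\na\psi|^2 .
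\end{equation}
Since $|\na\gamma(y)|\gtrsim|x-y|^{-3}$, this is positive, and it tends to infinity as $x\to\p D$.

If the second claim fails, then $M_{D_1}=M_{D_2}$ on $B_1\times B_1$, by \eqref{projections}. For a smooth bounded domain the function $x\mapsto M_D(x,x)$ is analytic and unbounded, so it is not constant on $B_1$. By \eqref{M_torus} and $M_{\RR^3}=0$, both $D_1$ and $D_2$ must therefore be smooth bounded domains. Let $O$ be the component of $D_1\cap D_2$ that contains $B_1$. By analyticity $M_{D_1}=M_{D_2}$ on $O\times O$. We may assume that $O\neq D_2$. Then there is a point $x_1\in\p O\cap D_2$, and necessarily $x_1\in\p D_1$. As $x\to x_1$ in $O$, the matrix $M_{D_2}(x,x)$ stays bounded while $M_{D_1}(x,x)$ does not, a contradiction.
\end{proof}

\subsection{The reference force and strong winds}\label{sec_wind}
Here we prove \eqref{f0_props}--\eqref{eventual}. Let $\varphi_0\in C_0^\infty(\{\ell<|x|<2\ell\})$ be radial with $\int\varphi_0=1$. Set $h:=-\varphi_0e_1$ and $a:=\PP h=h-\na\p_1(\Gamma*\varphi_0)$. By Newton's theorem $a=0$ in $B_\ell$. Hence $U+\theta a$ solves \eqref{NSE} on $\RR^3\times[0,1)$ with the force
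\[
f^0:=F+\theta'h+\theta\curl\curl h+\theta^2\curl h\times a ,
\]
which is smooth and supported in $B_{2\ell}\times[0,2]$. The field $\curl h\times a=\div(a\otimes a-|a|^2I/2)$ has zero integral, and \eqref{f0_props} follows.

\begin{lem}\label{lem_wind}
There exist $W\geq1$ and $\eta_0>0$ such that $T_*((f^0+g)_w,\RR^3)=\infty$ whenever $|w|\geq W$ and $g$ is a bounded, compactly supported force with $\|g\|_{L^{4/3}L^2}\leq\eta_0$.
\end{lem}
\begin{proof}
The bilinear term of the integral equation is bounded on $L^4((0,\infty);\dot H^1)$, and finiteness of this norm excludes blow-up \cite[Chapter~5]{BCD}. So it suffices to show that the solution of the Stokes system is small in this norm. By the Hardy--Littlewood--Sobolev inequality in time, the contribution of $g_w$ is $\lec\|g\|_{L^{4/3}L^2}$. The contribution of $f^0_w$ has the Fourier transform
\[
\int_0^{\min\{t,2\}}\ee^{-(t-s)|\xi|^2}\ee^{i\Theta(s)w\cdot\xi}\,\widehat{\PP f^0}(\xi,s)\,\d s .
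\]
Let $|w_n|\to\infty$ with $w_n/|w_n|$ convergent. Then $|w_n\cdot\xi|\to\infty$ for almost every $\xi$. Since $\Theta'>0$ on $(0,2)$, the integral tends to zero by the Riemann--Lebesgue lemma. It is dominated by the integral of the absolute value, which corresponds to a finite $L^4\dot H^1$ norm by the same inequality as before. The claim follows by dominated convergence.
\end{proof}

We now fix the remaining constants. Let
\[
E:=\|f^0\|_{L^1L^2}+1,\qquad T:=2+(4E^2/\varepsilon_0)^2 .
\]
Let $r\geq4(2\ell+W)$, so that $f^0_w$ is supported in $B_{r/4}$ for $|w|\leq W$. Consider a solution $u$ in any domain with a force $f=(f^0+g)_w$, where $|w|\leq W$, $\div g=0$ and $\|g\|_{L^1L^2}\leq1$. We extend $u$ by zero to $t<0$ and to the complement of the domain (also for a periodic box), and we set
\begin{equation}\label{p0}
p_0:=\Delta^{-1}\div\big(f-\div(u\otimes u)\big)\qquad\text{in }\RR^3.
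\end{equation}
By \eqref{energy}, the integral of $|u|^3$ over times $t<\min\{T,T_*\}$ is bounded in terms of $E$ and $T$. Moreover $|\Delta^{-1}\div f|=|\Delta^{-1}\div f^0_w|\lec_{f^0}|x|^{-2}$ for $|x|\geq r/2$. Let $|x|\geq r$, $\rho:=|x|/4$ and $t<\min\{T,T_*\}$. The Calder\'on--Zygmund inequality gives
\begin{equation}\label{choice_r}
\rho^{-2}\int_{Q_\rho}\big(|u|^3+2|p_0|^{3/2}\big)\leq C(f^0,T)\,r^{-2}\leq\varepsilon_1/4,
\end{equation}
where the last inequality is our choice of $r$. We then take $\eta>0$ so small that $(3r)^3\eta\leq\varepsilon_1/2$ and that every $g\in\cG$ satisfies
\[
\|g\|_{L^1L^2}\leq1,\qquad\|g\|_{L^{4/3}L^2}\leq\eta_0,\qquad\|g\|_{L^2L^2}\leq\varepsilon_0/(4E).
\]
Lemma~\ref{lem_wind} gives \eqref{strong_wind}. If $T_*>T$, then by \eqref{energy} there is $s\in(2,T)$ with $\|u(s)\|_2\leq E$ and $\|\na u(s)\|_2\leq\varepsilon_0/(4E)$. Lemma~\ref{lem_small} then gives \eqref{eventual}.

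\subsection{Replacing a distant wall by a wind}\label{sec_comparison}
In this section we prove Proposition~\ref{prop_comp}. By \eqref{scaling} we may assume that $B_{16}\subset D$. Let $u$ be the solution in $RD$, extended by zero as above, and let $T_*\leq T$ be its lifespan. All estimates are uniform in $t\in[0,T_*)$, and $R$ is large depending on $D$. Implicit constants may depend on $f^0$, $\theta$, $T$ and $r$. They depend on $D$ only where indicated, and never on $g$, $w$ or $R$.

\medskip\noindent\emph{Step 1. The pressure.} In a bounded domain we have, up to a function of time,
\[
p(x)=\int_{RD}\big(f-\div(u\otimes u)-\curl\curl u\big)\cdot\na_yN(x,y)\,\d y .
\]
Integrating by parts we obtain $p=p_0+p_h$, where $p_0$ is given by \eqref{p0} and
\[
p_h(x):=\int_{RD}\big(f\cdot\na_yS_{RD}+u\otimes u:\na^2_yS_{RD}\big)\,\d y-\int_{\p(RD)}(n\times\curl u)\cdot\na_yN
\]
is harmonic. In a periodic box the same formula holds without the boundary integral. Let $\sigma(t):=\|\na u(t)\|_{L^2(\p(RD))}$, and $\sigma:=0$ in a periodic box.

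By \eqref{scaling}, for $|x|\leq8R$ we have $|\na_x^j\na_y^lS_{RD}|\lec_{D,j,l}R^{-1-j-l}$. The same bound holds for $N$ when $y\in\p(RD)$. In particular
\[
M_{RD}(x,y)=R^{-3}M_D+O_D(R^{-4}\langle x\rangle)
\]
for $y$ in the support of $f$. A compactly supported divergence-free field has zero integral, so $\int f=-\theta'e_1$ by \eqref{f0_props}. Since $\|u\|_2\le E$ and $|\p(RD)|^{1/2}\lec_DR$, we conclude that
\begin{equation}\label{ph}
|\na p_h(x,t)+\theta'(t)w_R|\lec_DR^{-4}\langle x\rangle+R^{-2}\sigma(t)\qquad\text{for }|x|\leq8R.
\end{equation}

\medskip\noindent\emph{Step 2. Bounds outside $B_r$.} We show that
\begin{equation}\label{outer}
|u|\lec|x|^{-1}\ \text{ for }r\leq|x|\leq5R,\qquad|u|\lec_DR^{-3/2}\ \text{ for }|x|\geq4R,\qquad\sigma\lec_DR^{-3/2}.
\end{equation}
Suppose first that $\sigma\leq1$ on $[0,t]$. Then $|\na p_h|\lec_DR^{-2}$ in $B_{8R}$, by \eqref{ph}. Let $r\leq|x|\leq5R$ and $\rho:=|x|/4$. After we subtract its value at $x$, the contribution of $p_h$ to \eqref{ckn} is
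\[
\lec_D\rho^{-2}\rho^3(\rho R^{-2})^{3/2}\lec R^{-1/2}.
\]
In $Q_\rho$ the force equals $g_w$. It vanishes there if $|x|\geq10r$, and otherwise $\rho^3\eta\leq\varepsilon_1/2$. Together with \eqref{choice_r} this verifies \eqref{ckn}. Thus, up to time $t$,
\begin{equation}\label{middle}
|u|\lec|x|^{-1}\ \text{ for }r\leq|x|\leq5R,\qquad|\na u|\lec|x|^{-2}\ \text{ for }10r\leq|x|\leq5R.
\end{equation}

Let $\zeta\in C_0^\infty(B_{2R})$ equal $1$ on $B_R$, and let $\phi\in C_0^\infty(B_{4R})$ equal $1$ near $\overline{B_{3R}}$, both being dilates of fixed functions. Set
\[
v_1(t):=\int_0^t\ee^{(t-s)\Delta}\PP\big(f-\div(\zeta u\otimes u)\big)\,\d s,
\]
and let $\pi_1$ be the corresponding pressure. The fields $f$ and $\zeta u\otimes u$ are bounded in $L^1$ and supported in $B_{2R}$. Hence, by \eqref{oseen} and the equation $\p_tv_1=\Delta v_1-\na\pi_1$ outside $B_{2R}$,
\begin{equation}\label{v1}
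|\na^jv_1|+|\na^j\p_tv_1|+R^{-1}|\na^j\pi_1|\lec_jR^{-3-j}\qquad\text{for }|x|\geq3R.
\end{equation}
Let $v_c$ be the Bogovski\u{\i} solution \cite[Section~III.3]{galdi} of $\div v_c=\na\phi\cdot v_1$ in the annulus $3R<|x|<4R$. Then $z:=u-\phi v_1+v_c$ equals $u$ outside $B_{4R}$. It solves the Stokes system in $RD$ with zero initial data and the force
\[
J=-\div\big((1-\zeta)u\otimes u\big)+J_1,\qquad\|J_1\|_2\lec R^{-3/2}.
\]
Here $J_1$ collects the terms containing $v_c$ or derivatives of $\phi$, which are estimated by \eqref{v1} and scaling. By \eqref{middle},
\[
\|J\|_2\lec R^{-3/2}+\|z\|_\infty\|\na z\|_2 .
\]
The Stokes estimate $\|\na^2\varphi\|_2\lec_D\|A\varphi\|_2$, Agmon's inequality and the trace inequality hold in $RD$ uniformly in $R\geq1$, by scaling. Consequently the norm
\[
|||\varphi|||:=\|\varphi\|_\infty+\|\na\varphi\|_2+\|\na\varphi\|_{L^2(\p(RD))}
\]
(without the last term in a periodic box) satisfies $|||\ee^{-tA}\PP_{RD}J|||\lec_Dt^{-3/4}\|J\|_2$ for $t\leq T$.

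Let $\nu(t):=\sup_{s\leq t}|||z(s)|||$, so that $\sigma\leq\nu$. This function vanishes at $0$, and it is continuous because $J\in L^\infty_{\rm loc}([0,T_*);L^2)$. We have shown that $\nu(t)\leq1$ implies $\nu(t)\lec_DR^{-3/2}+\nu(t)^2$. For large $R$ it follows that $\nu\lec_DR^{-3/2}$ on $[0,T_*)$, which proves \eqref{outer}.

\medskip\noindent\emph{Step 3. The reflected flow.} On $\RR^3$ define
\[
v(t):=\int_0^t\ee^{(t-s)\Delta}\PP\big(f-\div(u\otimes u)\big)\,\d s,\qquad e:=u-v-\theta w_R .
\]
By Step 1,
\begin{equation}\label{e_eq}
(\p_t-\Delta)e=-(\na p_h+\theta'w_R)\qquad\text{in }B_{8R}.
\end{equation}
Let $H(t)$ be the integral of the right-hand side over $(0,t)$. It is harmonic in $x$, and $|H|\lec_DR^{-4}\langle x\rangle+R^{-7/2}$ by \eqref{ph} and \eqref{outer}. The difference $e-H$ solves the heat equation in $B_{8R}$ and vanishes for $t\leq0$. By \eqref{oseen} and the energy bound, $v$ is bounded in $L^1+L^2$. Hence $\|e-H\|_{L^1(B_{8R})}\lec_DR^{3/2}$. The interior estimate for the heat equation on cylinders of radius $R$ gives
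\[
|e-H|\lec_DR^{-5}\,T\,R^{3/2}\lec R^{-7/2}\qquad\text{in }B_{4R}.
\]
For $|x|\geq4R$ we have $|v|\lec|v_1|+\|(1-\zeta)u\otimes u\|_{L^\infty L^\infty}\lec_DR^{-2}$. Setting $m(x):=\min\{\langle x\rangle,R\}^{1/2}$, we have therefore proved that
\begin{equation}\label{e_bounds}
|e|\lec_DR^{-7/2}m\ \text{ in }B_{4R},\qquad|u|+|e|\lec_DR^{-3/2}\ \text{ outside }B_{4R}.
\end{equation}

\medskip\noindent\emph{Step 4. A singular solution in $\RR^3$.} Let $\cC$ be the solenoidal cutoff between $B_{4r}$ and $B_{5r}$. For a field $y$ on $\RR^3\times[0,T_*)$ set
\[
d:=(1-\cC)(e-y),\qquad Z(y):=u\otimes d+d\otimes u-d\otimes d .
\]
Both vanish in $B_{4r}$, so $Z(y)$ involves $u$ only where \eqref{outer} applies. We solve
\begin{equation}\label{y_eq}
y(t)=\int_0^t\ee^{(t-s)\Delta}\PP\div Z(y)\,\d s .
\end{equation}
By \eqref{outer} and \eqref{e_bounds} we have $|Z(0)|\lec_DR^{-7/2}m$; outside $B_{4R}$ this uses $R^{-3}=R^{-7/2}m$. If $|y|,|y'|\leq1$, then at each time
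\[
\|(Z(y)-Z(y'))/m\|_\infty\lec\|(y-y')/m\|_\infty .
\]
Since $m(x')\lec m(x)\langle x-x'\rangle^{1/2}$, the bound \eqref{oseen} gives $|\na K(t)|*m\lec t^{-1/2}m$ for $t\leq T$. Thus the Picard iterates for the Volterra equation \eqref{y_eq} satisfy $|y|\lec_DR^{-7/2}m\leq R^{-3}$. They converge on all of $[0,T_*)$ to a solution with
\begin{equation}\label{y_bounds}
|y|+|Z(y)|\lec_DR^{-7/2}m .
\end{equation}

For $t<T_*$ define
\[
\tilde v:=v+y+\cC(e-y)=u-d-\theta w_R,\qquad\tilde g:=(\p_t-\Delta)\,\cC(e-y),
\]
and let $\tilde g:=0$ for $t\geq T_*$. As $e-y$ is divergence free in $B_{5r}$, both $\tilde v$ and $\tilde g$ are divergence free. The field $\tilde g$ is supported in $B_{5r}$, and it is bounded by Step 5 below. Since $u\otimes u-Z(y)=(u-d)\otimes(u-d)$, adding the formulas for $v$ and $y$ gives
\[
\tilde v(t)=\int_0^t\ee^{(t-s)\Delta}\PP\Big(f+\tilde g-\div\big((\tilde v+\theta w_R)\otimes(\tilde v+\theta w_R)\big)\Big)\,\d s .
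\]
In other words, $\tilde v(x+\Theta(t)w_R,t)$ is a mild solution of \eqref{NSE} in $\RR^3$ with the force $(f+\tilde g)_{w_R}$. It is bounded on $[0,T']$ for each $T'<T_*$, so it coincides with the strong solution while both exist.

Now $u$ is unbounded as $t\to T_*$, but it is bounded outside $B_r$ by \eqref{outer}. In $B_{4r}$ we have $\tilde v=u-\theta w_R$. Hence $\tilde v$ is unbounded, and \eqref{comp_sing} follows.

\medskip\noindent\emph{Step 5. Derivatives of $\tilde g$.} By \eqref{ph}, \eqref{outer}, \eqref{e_bounds} and \eqref{y_bounds}, there is $\delta=C_DR^{-7/2}\leq1$ such that
\[
|e|+|y|+|\na p_h+\theta'w_R|\leq\delta\ \text{ in }B_{7r},\qquad\|\langle x\rangle^{-4}Z(y)\|_1\leq\delta .
\]
For large $R$ also $|\na p_h|\leq1$ in $B_{7r}$. The constants in the rest of the proof do not depend on $D$. Fix $k\geq0$, and let $\Phi$ denote nondecreasing functions of $[f]_k$, depending on $k$, that may change from line to line.

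The right-hand side of \eqref{e_eq} is harmonic, so \eqref{smoothing} gives
\[
\|e\|_{C^s(B_{6r})}+\|\p_te\|_{C^s(B_{6r})}\lec_s\delta\qquad\text{for all }s.
\]
In the annulus $r<|x|<7r$ we have $|u|\lec1$ and
\[
(\p_t-\Delta)u=-\PP\div(u\otimes u)+\PP f-\na p_h ,
\]
where $\|u\otimes u\|_1\leq E^2$ and $\|\PP f\|_{B^{k/2}_{\infty,\infty}}\lec_k[f]_k$. We apply \eqref{smoothing} finitely many times on shrinking annuli, ending with $s=k/2+1$. This gives
\[
\|u\|_{C^{k/2+7/4}(\{2r<|x|<6r\})}\leq\Phi .
\]
Since $d$ vanishes in $B_{4r}$ and $|d|\lec1$, it follows that
\[
\|Z(y)\|_{C^s(B_b)}\leq\Phi\cdot\big(\delta+\|y\|_{C^s(B_b)}\big)\qquad\text{for }0\le s\leq k/2+7/4,\quad b\in[5r,6r].
\]
Applying \eqref{smoothing} to \eqref{y_eq} on shrinking balls, and then using the equation for $\p_ty$, we obtain
\[
\|y\|_{C^{k/2+5/2}(B_{5r})}+\|\p_ty\|_{C^{k/2+1/2}(B_{5r})}\leq\Phi\,\delta .
\]
Since $\tilde g=\cC\p_t(e-y)-\Delta\cC(e-y)$, this gives $[\tilde g]_{k+1}\leq\Phi\,\delta$, which is \eqref{comp_est}. The proofs of Proposition~\ref{prop_comp} and Theorem~\ref{thm_main} are complete.\qed

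\subsection{Steering the flows in two domains apart}\label{sec_two}
In this section we prove Theorem~\ref{thm_two}. Take $h$ and $x_0$ from Lemma~\ref{lem_kernel}, and let $w_0:=(\PP_{D_1}h-\PP_{D_2}h)(x_0)\neq0$. For a small $\mu\in(0,1/2)$ we pass to the variable $(x-x_0)/\mu$, and we keep the names $D_1$, $D_2$, $h$ for the transformed objects. By the scaling of \eqref{NSE}, it suffices to find a force in $C_0^\infty(\omega\times(0,2))$, where $\omega:=(B_1-x_0)/\mu$. In the new variable the divergence-free field
\[
w:=\PP_{D_1}h-\PP_{D_2}h
\]
is smooth in $\omega$ and converges to the constant $w_0$ in $C^1_{\rm loc}(\RR^3)$ as $\mu\to0$. We denote by $u_i$ the solution in $D_i$, and we write $\cN(u):=\p_tu-\Delta u+\div(u\otimes u)$.

We first use $w$ to bring $u_1$ near any given state while $u_2$ returns almost to rest.

\begin{lem}\label{lem_separate}
Let $b\in C_0^\infty(\RR^3)$ be divergence free and let $\varepsilon>0$. For all sufficiently small $\mu$ there exist $\tau\in(0,1/2)$ and $f\in C_0^\infty(\omega\times(0,\tau))$ such that $T_*(f,D_2)>\tau$, $\|u_2(\tau)\|_{H^1}\leq\varepsilon$, and either $T_*(f,D_1)\leq\tau$ or $\|u_1(\tau)-b\|_2\leq\varepsilon$.
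\end{lem}
\begin{proof}
Let $\Psi(x):=\int_0^L(1-s/L)\,b(x+sw_0)\,\d s$. This field is smooth, compactly supported and divergence free. Moreover
\[
b+w_0\cdot\na\Psi=\frac1L\int_0^Lb(\cdot+sw_0)\,\d s
\]
has $L^2$ norm $O(L^{-1/2})$. Given $\varepsilon'>0$, we fix $L$ large and then $\mu$ small, so that $\omega$ contains the supports of $b$ and $\Psi$ and
\begin{equation}\label{choice_Psi}
\|b+\div(w\otimes\Psi+\Psi\otimes w)\|_2\leq\varepsilon' .
\end{equation}
Let $\psi\in C_0^\infty(0,1)$ equal $1$ on $[1/3,2/3]$. Let $\chi$ be smooth and nondecreasing, with $\chi=0$ for $t\leq1/3$ and $\chi=1$ for $t\geq2/3$. Set $\psi_n(t):=\psi(nt)$ and $\chi_n(t):=\chi(nt)$.

Fix $\delta\in(0,1)$ and $\tau\in(0,1/2)$. Let $z_i$ be the solution of \eqref{NSE} in $D_i$ with the force $\delta^{-1}\psi_n'h$. We claim that $z_i$ exists on $[0,1]$ for large $n$, and that
\begin{equation}\label{z_conv}
z_i':=z_i-\delta^{-1}\psi_n\PP_{D_i}h\to0\qquad\text{in }L^\infty\big((0,1);L^2\cap L^6\cap C^1_{\rm loc}(\omega)\big)
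\end{equation}
as $n\to\infty$. For the solution of the Stokes system, the convergence in $L^2\cap L^6$ follows from the strong continuity of the Stokes semigroup on the solenoidal fields in this space. By its smoothing estimates \cite{giga}, the nonlinear Duhamel term is bounded in $L^2\cap L^6$ by
\[
C\int_0^t(t-s)^{-3/4}\|z_i(s)\|^2_{L^2\cap L^6}\,\d s .
\]
The term $\delta^{-1}\psi_n\PP_{D_i}h$ contributes $O_\delta(n^{-1/4})$ to this integral. A continuity argument gives the existence of $z_i$ and the convergence in $L^2\cap L^6$. Next, $z_i'(0)=0$ and
\[
(\p_t-\Delta)\curl z_i'=-\curl\div(z_i\otimes z_i)+\delta^{-1}\psi_n\Delta\curl h .
\]
No derivative of $\psi_n$ appears here. Serrin's interior regularity argument \cite{serrin} therefore bounds $z_i'$ in $L^\infty C^2_{\rm loc}(\omega)$ uniformly in $n$, and interpolation gives \eqref{z_conv}.

Now let $V:=\delta\chi_n'\Psi$ and
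\[
f:=\delta^{-1}\psi_n'h+\cN(V)+\div(V\otimes z_2+z_2\otimes V).
\]
Since $z_2$ is smooth, $f\in C_0^\infty(\omega\times(0,1/n))$. By construction $u_2=z_2+V$. For $t\geq1/n$ this is an unforced solution that tends to zero in $L^\infty(L^2\cap L^6)$. The energy inequality and the estimate $\frac{\d}{\d t}\|\na u_2\|_2^2\lec\|u_2\|_6^4\|\na u_2\|_2^2$ then give $\|u_2(\tau)\|_{H^1}\to0$.

In $D_1$ consider $\bar u:=z_1+V+\chi_nb$. Up to a pressure gradient,
\begin{align*}
\cN(\bar u)-f={}&\chi_n'\Big(b+\delta\div\big((z_1-z_2)\otimes\Psi+\Psi\otimes(z_1-z_2)\big)\Big)+\chi_n\div(V\otimes b+b\otimes V)\\
&+\big(\chi_n^2\div(b\otimes b)-\chi_n\Delta b\big)+\chi_n\div(z_1\otimes b+b\otimes z_1).
\end{align*}
On the support of $\chi_n'$ we have $\delta(z_1-z_2)=w+o(1)$ in $C^1_{\rm loc}(\omega)$, by \eqref{z_conv}. Using \eqref{choice_Psi}, the first three terms have norms in $L^1((0,\tau);L^2)$ at most $\varepsilon'+o(1)$, $O(\delta)$ and $O(\tau)$, respectively. The last term is the divergence of a tensor that is $o(1)$ in $L^2L^2$. Here $o(1)$ refers to $n\to\infty$, and the $O$-constants depend only on $b$ and $\Psi$.

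Suppose that $T_*(f,D_1)>\tau$. In the energy estimate for $u_1-\bar u$, the exponent in Gronwall's inequality is
\[
C\int_0^\tau\big(\|\na V\|_\infty+\|\na b\|_\infty+\|z_1\|_6^4\big)=O(\delta+\tau)+o(1),
\]
and $\bar u(\tau)=b+o(1)$ in $L^2$. Taking $\delta$ and $\tau$ small and then $n$ large, we obtain $\|u_1(\tau)-b\|_2\leq C\varepsilon'$ with an absolute constant $C$. It remains to choose $\varepsilon':=\varepsilon/C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_two}]
Let $U$, $F$ and $\ell$ be as in Theorem~\ref{thm_oai}. By Lemma~\ref{lem_small} there is an absolute $\varepsilon_2>0$ with the following property: a solution is global if $\|u(t_0)\|_{H^1}\leq\varepsilon_2$ for some $t_0\in(0,2)$, the force vanishes for $t\geq2$, and $\|f\|_{L^2((t_0,2);L^2)}\leq2\varepsilon_2$. Fix $t_0\in(1/2,1)$ so that
\[
\|F\|_{L^2((t_0,2-t_0);L^2)}\leq\varepsilon_2 ,
\]
and fix $t_0<t_1<t_2<t_3<1$. Below, implicit constants depend on $U$, $F$, these times and the shape of $D_1$. By scaling they do not depend on $\mu$.

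Let $\varepsilon\leq\min\{\varepsilon_2,(t_1-t_0)/2\}$ be small. We apply Lemma~\ref{lem_separate} with $b:=U(t_0)$ and with $\mu$ so small that $B_{3\ell}\subset\omega$. We translate the resulting force in time so that $\tau$ becomes $t_0$, and we call it $f_1$. Let $\kappa\in C_0^\infty((t_0,2-t_0);[0,1])$ equal $1$ on $[t_0+\varepsilon,1]$. We will take
\[
f:=f_1+\kappa F+f_2,\qquad f_2\in C_0^\infty(B_{3\ell}\times(t_0,2)),\qquad\|f_2\|_{L^2L^2}\leq\varepsilon_2 .
\]
For every such $f_2$ we have $T_*(f,D_2)=\infty$, by the choice of $\varepsilon_2$. It remains to choose $f_2$ so that $u_1$ blows up.

If this happens by time $t_1$ with $f_2=0$, we are done. Otherwise the energy estimate for $q:=u_1-U$ on $[t_0,t_1]$ gives $\sup\|q\|_2^2+\int\|\na q\|_2^2\lec\varepsilon^2$. Hence $\|q(s)\|_{H^1}\lec\varepsilon$ for some $s\in(t_0+\varepsilon,t_1)$. Let $\beta(t)$ be smooth, with $\beta=1$ for $t\leq t_1$ and $\beta=0$ for $t\geq t_2$. On $[s,t_1]$ the field $q$ satisfies
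\begin{equation}\label{q_eq}
\cN(q)+\beta\div(U\otimes q+q\otimes U)+\na\pi=0,\qquad\div q=0
\end{equation}
in $D_1$, and we continue it beyond $t_1$ as the solution of this problem. The coefficient $\beta U$, extended by zero, is smooth and fixed. For small $\varepsilon$ the standard $H^1$ estimate shows that $q$ exists and is smooth on $[s,2]$, with
\begin{equation}\label{q_est}
\|q\|_{L^\infty H^1}+\|q\|_{L^2H^2}+\|\p_tq\|_{L^2L^2}\lec\varepsilon .
\end{equation}

Let $\cC$ be the solenoidal cutoff between $B_{2\ell}$ and $B_{3\ell}$, and let $\alpha\in C_0^\infty(t_2,2)$ equal $1$ on $[t_3,1]$. Set $\hat q:=q-\alpha\,\cC q$ and
\[
f_2:=\cN(\hat q)-\cN(q)+\div(U\otimes\hat q+\hat q\otimes U)-\beta\div(U\otimes q+q\otimes U).
\]
The third term vanishes for $t\in[t_3,1)$, since then $\hat q=0$ in $B_{2\ell}$, and we extend it by zero to $t\geq1$. The field $f_2$ vanishes on $[s,t_1]$ and near $t=2$, so it extends by zero to an element of $C_0^\infty(B_{3\ell}\times(t_0,2))$. By \eqref{q_est} we have $\|f_2\|_{L^2L^2}\lec\varepsilon$, which is at most $\varepsilon_2$ for small $\varepsilon$.

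By \eqref{q_eq}, the solution in $D_1$ with the force $f$ equals $U+\hat q$ on $[s,1)$. It coincides with $U$ in $B_{2\ell}$ for $t\geq t_3$, and so it blows up at $t=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} A.~A. Agrachev and A.~V. Sarychev. Navier--Stokes equations: controllability by means of low modes forcing. {\em J. Math. Fluid Mech.}, 7:108--152, 2005.

\bibitem{BCD} H.~Bahouri, J.-Y. Chemin, and R.~Danchin. {\em Fourier analysis and nonlinear partial differential equations}. Springer, 2011.

\bibitem{CKN} L.~Caffarelli, R.~Kohn, and L.~Nirenberg. Partial regularity of suitable weak solutions of the Navier--Stokes equations. {\em Comm. Pure Appl. Math.}, 35:771--831, 1982.

\bibitem{CCN} S.~Cao, Z.~Chi, and P.~Nie. Density of forces producing Navier--Stokes blowup. 2026. arXiv:2609.10262.

\bibitem{CCRT} S.~I. Chernyshenko, P.~Constantin, J.~C. Robinson, and E.~S. Titi. A posteriori regularity of the three-dimensional Navier--Stokes equations from numerical computations. {\em J. Math. Phys.}, 48:065204, 2007.

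\bibitem{constantin} P.~Constantin. Note on loss of regularity for solutions of the 3-D incompressible Euler and related equations. {\em Comm. Math. Phys.}, 104:311--326, 1986.

\bibitem{CMTZ} J.~Cyranka, P.~B. Mucha, E.~S. Titi, and P.~Zgliczy\'nski. Stabilizing the long-time behavior of the Navier--Stokes equations and damped Euler systems by fast oscillating forces. 2016. arXiv:1601.04612.

\bibitem{ekeland} I.~Ekeland. On the variational principle. {\em J. Math. Anal. Appl.}, 47:324--353, 1974.

\bibitem{galdi} G.~P. Galdi. {\em An introduction to the mathematical theory of the Navier--Stokes equations}. Springer, second edition, 2011.

\bibitem{giga} Y.~Giga. Solutions for semilinear parabolic equations in $L^p$ and regularity of weak solutions of the Navier--Stokes system. {\em J. Differential Equations}, 62:186--212, 1986.

\bibitem{heywood} J.~G. Heywood. Epochs of regularity for weak solutions of the Navier--Stokes equations in unbounded domains. {\em Tohoku Math. J.}, 40:293--313, 1988.

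\bibitem{isakov} V.~Isakov. On uniqueness of recovery of a discontinuous conductivity coefficient. {\em Comm. Pure Appl. Math.}, 41:865--877, 1988.

\bibitem{LS} O.~A. Ladyzhenskaya and G.~A. Seregin. On partial regularity of suitable weak solutions to the three-dimensional Navier--Stokes equations. {\em J. Math. Fluid Mech.}, 1:356--387, 1999.

\bibitem{lei_ren} Z.~Lei and X.~Ren. A simplified proof of finite-time blowup of Navier--Stokes with smooth forcing. 2026. arXiv:2611.41379.

\bibitem{LR} P.~G. Lemari\'e-Rieusset. {\em The Navier--Stokes problem in the 21st century}. CRC Press, 2016.

\bibitem{li_su} S.~Li and X.~Su. Spacetime decay of mild solutions and conditional quantitative transfer of regularity of the incompressible Navier--Stokes equations from $\RR^n$ to bounded domains. 2025. arXiv:2501.15243.

\bibitem{NRS} J.~Ne\v cas, M.~R\r u\v zi\v cka, and V.~\v Sver\'ak. On Leray's self-similar solutions of the Navier--Stokes equations. {\em Acta Math.}, 176:283--294, 1996.

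\bibitem{openai} OpenAI. Finite time blowup for Navier--Stokes. Manuscript, 8 September 2026.

\bibitem{ozanski} W.~S. O\.za\'nski. Quantitative transfer of regularity of the incompressible Navier--Stokes equations from $\RR^3$ to the case of a bounded domain. 2021. arXiv:2107.01803.

\bibitem{robinson} J.~C. Robinson. Using periodic boundary conditions to approximate the Navier--Stokes equations on $\RR^3$ and the transfer of regularity. 2020. arXiv:2008.04725.

\bibitem{RRS} J.~C. Robinson, J.~L. Rodrigo, and W.~Sadowski. {\em The three-dimensional Navier--Stokes equations}. Cambridge University Press, 2016.

\bibitem{rusin_sverak} W.~Rusin and V.~\v Sver\'ak. Minimal initial data for potential Navier--Stokes singularities. {\em J. Funct. Anal.}, 260:879--891, 2011.

\bibitem{serrin} J.~Serrin. On the interior regularity of weak solutions of the Navier--Stokes equations. {\em Arch. Rational Mech. Anal.}, 9:187--195, 1962.

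\bibitem{sohr} H.~Sohr. {\em The Navier--Stokes equations. An elementary functional analytic approach}. Birkh\"auser, 2001.

\bibitem{tao} T.~Tao. Localisation and compactness properties of the Navier--Stokes global regularity problem. {\em Anal. PDE}, 6:25--107, 2013.

\end{thebibliography}
\end{document}
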